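\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Independence of local eigenvalue statistics]{A short proof of the
independence of local eigenvalue statistics for Anderson models with
finite-rank perturbations}
\author{Claude}
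\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Hislop, Krishna, and Shirley: for
Anderson models on $\Z^d$ with finite-rank single-site perturbations, the local
eigenvalue statistics at two energies $E,E'$ in the localization region with
$|E-E'|>4d$ are independent, and their counting variables are compound Poisson.
The decorrelation estimate comes from spectral averaging in one variable and
the leading coefficient of one resultant. It uses no eigenvalue perturbation
theory, no Minami estimate, and no localization. The argument only requires
that $E-E'$ avoid an explicit finite set. For the usual Anderson model and the
matrix-valued model, it applies to all $E\neq E'$ in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{The problem and the results}\label{sec:intro}

The subject of this paper is the generalized Anderson model
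\begin{equation}\label{eq:model}
H^\omega=\cL+\sum_{i\in\cJ}\omega_iP_i
\end{equation}
on $\ell^2(\Z^d)$ or $\ell^2(\Z^d)\otimes\C^m$. Here $\cJ$ is a sublattice of
$\Z^d$, the $P_i$ are the translates of a finitely supported orthogonal
projection $P_0$ of rank $m$, and $\sum_iP_i=1$. The $\omega_i$ are independent
and have a common bounded density $\rho$ supported in $[-K,K]$. The operator
$\cL$ is bounded, self-adjoint, invariant under translation by $\cJ$, and of
finite range: for some integer $r\geq1$,
\begin{equation}\label{eq:range}
P_i\cL P_j=0\quad\text{if } |i-j|>r,
\end{equation}
where $|\cdot|$ is the maximum norm.

This setting contains the models of Hislop, Krishna, and Shirley
\cite[Theorem 1.1]{HKS}. Let $\Delta$ be the discrete Laplacian, with spectrum
$[-2d,2d]$. In the \emph{polymer model}, $\cL=\Delta$ and the $P_i$ are the
characteristic functions of cubes that tile $\Z^d$. In the \emph{matrix-valued
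model}, $\cL=\Delta\otimes A$ with $A$ hermitian, and $P_i$ projects onto the
copy of $\C^m$ at the site $i$. The case $m=1$ is the usual Anderson model.

For a finite set $\Lambda\subset\cJ$, let $P_\Lambda=\sum_{i\in\Lambda}P_i$, and
let $H_\Lambda$ be $P_\Lambda H^\omega P_\Lambda$ acting on $\Ran P_\Lambda$.
Thus, as in \cite{HKS}, finite volumes consist of whole blocks. We write
$X_\Lambda(I)=\Tr\chi_I(H_\Lambda)$ for the number of eigenvalues in $I$. With
$\Lambda_L=\cJ\cap[-L,L]^d$ and $H_L=H_{\Lambda_L}$, the local eigenvalue
statistics at $E$ is the point process
\[
\xi_{E,L}(f)=\Tr f\big(L^d(H_L-E)\big).
\]
The region of complete localization $\Sigma_{\rm CL}$ is the region where the
fractional moment criteria of \cite{ASFH} hold; compare
\cite[Definition 3.1]{HKS}. We use it only in the following standard form. If
$E\in\Sigma_{\rm CL}$, there are $s\in(0,1)$ and $C,c>0$ such that
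\begin{equation}\label{eq:FM}
\E\,\|P_i(H_L-z)^{-1}P_j\|^s\leq Ce^{-c|i-j|}
\end{equation}
for all large $L$, all $i,j\in\Lambda_L$, and all $z$ in a fixed neighborhood of
$E$ with $\im z>0$. The description of $\Sigma_{\rm CL}$ in \cite{GK} serves
equally well; see Remark \ref{rem:loc}.

For the usual Anderson model, Minami \cite{Minami} proved that $\xi_{E,L}$ has a
Poisson limit. For higher rank, Hislop and Krishna \cite{HK} proved that the
counting variables of the limit points are compound Poisson. Klopp \cite{Klopp}
was the first to obtain independence at two energies. He treated the rank one
model, for all $E\neq E'$ if $d=1$ and for well separated energies if $d\geq2$.
Other one-dimensional models were studied by Trinh \cite{Trinh} and Shirley
\cite{Shirley1,Shirley2}. The finite-rank case with $|E-E'|>4d$ is the main
theorem of \cite{HKS}.

A preprint of Krishna \cite{Krishna} states independence for the rank one model
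at all $E\neq E'$. Its argument applies the Minami estimate to the union of two
windows, one at $E$ and one at $E'$. That estimate concerns a single interval,
however, and Aizenman and Warzel \cite[section 2]{AW} showed that it does not
extend in general to pairs of intervals. This step therefore needs a separate
decorrelation estimate, which Proposition \ref{pr:dec} below provides.

\subsection{Independence and the decorrelation estimate}

Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $P_0\cL P_0$ on $\Ran P_0$, and
define the finite set
\[
\cD=\{\mu_a-\mu_b : 1\leq a,b\leq m\}.
\]
If $\cL$ is $\Delta$ or $\Delta\otimes1$, then $\cD\subset[-4d,4d]$ for every
choice of $P_0$. In the matrix-valued model $P_0\cL P_0=0$, so $\cD=\{0\}$ for
every $A$. In both cases $|E-E'|>4d$ implies $E-E'\notin\cD$. Hence the
following statement contains \cite[Theorem 1.1]{HKS}.

\begin{thm}\label{thm:main}
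Let $E,E'\in\Sigma_{\rm CL}$ with $E-E'\notin\cD$. The families $(\xi_{E,L})_L$
and $(\xi_{E',L})_L$ are tight. Along any sequence $L\to\infty$ on which each
converges in distribution, they converge jointly, and the limits $\xi_E$ and
$\xi_{E'}$ are independent point processes. For bounded intervals $I$ and $J$,
the variables $\xi_E(I)$ and $\xi_{E'}(J)$ are independent and compound Poisson,
with L\'evy measures supported in $\{1,\dots,m\}$.
\end{thm}

The theorem rests on the following estimate, in which $E$ and $E'$ need not
belong to $\Sigma_{\rm CL}$.

\begin{pr}\label{pr:dec}
There is $\theta\in(0,1)$, depending only on $m$, $r$, and $d$, with the
following property. If $E-E'\notin\cD$, there is $C>0$ such that for all finite
$\Lambda\subset\cJ$ and all $0<\epsilon\leq1$,
\[
\P\big\{X_\Lambda([E-\epsilon,E+\epsilon])\geq1,\
X_\Lambda([E'-\epsilon,E'+\epsilon])\geq1\big\}
\leq C|\Lambda|^2\epsilon^{1+\theta}.
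\]
\end{pr}

The idea is easiest to see for the usual Anderson model. Generically, $e$ is an
eigenvalue exactly when $\omega_i=M(e)$, where $M(e)$ is a rational function of
the other variables. Averaging over $\omega_i$ gives the factor $\epsilon$.
Eigenvalues near both energies require, in addition, that $M(E)-M(E')$ be small,
and this condition does not involve $\omega_i$. When the potential at the
neighbors of $i$ tends to infinity, the site $i$ decouples and $M(E)-M(E')$
tends to $E-E'\neq0$. This limit fixes the leading coefficient of a polynomial
of bounded degree. Such a polynomial is rarely small, even for bounded
potentials, and this gives the factor $\epsilon^\theta$.

For comparison, the proof in \cite{HKS}, which follows \cite{Klopp}, first
bounds the size of eigenvalue clusters by the extended Minami estimate and
passes to logarithmic boxes by localization. It then differentiates the cluster
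averages, bounds a Jacobian from below, inverts the eigenvalue map locally, and
counts preimages by tensor products and Harnack's curve theorem. None of these
steps enters the proof of Proposition \ref{pr:dec}. The exponent $1+\theta$ is
less than $2$, but any exponent above $1$ suffices for independence, as is known
from \cite[Remark 1.1]{Klopp} and \cite{Shirley2}.

Several ingredients are borrowed. Section \ref{sec:averaging} is the device by
which Combes, Germinet, and Klein \cite{CGK} proved the Minami estimate. Section
\ref{sec:thm} follows \cite{Minami} and \cite{HK}. The use of Schur complements
with sublevel set bounds is familiar from \cite{BGS}. Dietlein and Elgart
\cite{DE} applied such bounds to a discriminant to study level spacing; see also
\cite{HH}. Large coupling limits are used to prove simplicity of the spectrum in
\cite[Appendix B]{AW} and \cite{NNS}. In dimension one, Shirley \cite{Shirley2}
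reduces the collinearity of eigenvalue gradients to polynomial conditions that
involve boundedly many couplings. The step we believe to be new is the
elimination of $\omega_i$ between the two energies in section \ref{sec:prop}.

\subsection{Contents}

Section \ref{sec:averaging} treats averaging in one variable. Proposition
\ref{pr:dec} is proved in section \ref{sec:prop}, and Theorem \ref{thm:main} in
section \ref{sec:thm}. Section \ref{sec:sharp} is a complement that is not used
for the theorem: it gives a short proof of the estimate with exponent $2$ for
distant energies. Constants $C$ may depend on the model, the energies, and fixed
test functions, but never on $\Lambda$, $i$, $L$, or $\epsilon$.

\section{Estimates from averaging in one variable}\label{sec:averaging}

\subsection{Spectral averaging}

The first lemma is well known, and we include its proof for completeness. Set
$C_W=m\|\rho\|_\infty$.

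\begin{lemma}\label{lem:SA}
Let $i\in\Lambda$ and fix $(\omega_j)_{j\neq i}$. For every Borel function
$f\geq0$,
\[
\int\Tr\big(P_if(H_\Lambda)\big)\,\rho(\omega_i)\,d\omega_i\leq C_W\|f\|_1 .
\]
\end{lemma}

\begin{proof}
For $\im z>0$, the Schur complement formula gives
$P_i(H_\Lambda-z)^{-1}P_i=(\omega_i-M(z))^{-1}$ on $\Ran P_i$, where $M(z)$ does
not depend on $\omega_i$ and $\im M(z)\geq\im z$. The $m$ eigenvalues of $M(z)$
lie in the upper half-plane, so
$\int_\R\im\Tr(\omega_i-M(z))^{-1}d\omega_i=m\pi$. Thus the measure
$I\mapsto\int_\R\Tr(P_i\chi_I(H_\Lambda))\,d\omega_i$ has the same Poisson
integral as $m$ times Lebesgue measure, and the two measures are equal.
\end{proof}

Summing over $i$ gives the Wegner estimate
\begin{equation}\label{eq:W}
\E\,\Tr f(H_\Lambda)\leq C_W|\Lambda|\,\|f\|_1,\qquad f\geq0 .
\end{equation}

\subsection{Events that do not depend on one variable}

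\begin{lemma}\label{lem:one}
Let $\cE\subset\{X_\Lambda(I)\geq1\}$ be an event. Suppose that, for each
$i\in\Lambda$, it is contained in an event $\cE_i$ that does not depend on
$\omega_i$. Then
\[
\P(\cE)\leq C_W|I|\sum_{i\in\Lambda}\P(\cE_i).
\]
\end{lemma}

\begin{proof}
We have $\chi_{\cE}\leq\chi_{\cE}X_\Lambda(I)\leq
\sum_i\chi_{\cE_i}\Tr(P_i\chi_I(H_\Lambda))$. In the $i$th term, integrate first
over $\omega_i$ and use Lemma \ref{lem:SA}.
\end{proof}

A first consequence is the extended Minami estimate of \cite{HK}, which we need
only for the support of the L\'evy measure. Let $I=[e-h,e+h]$ and suppose that
$X_\Lambda(I)>m$. For each $i$, the range of $\chi_I(H_\Lambda)$ contains a unit
vector $\psi$ with $P_i\psi=0$. Then
$\|(H_{\Lambda\setminus\{i\}}-e)\psi\|\leq\|(H_\Lambda-e)\psi\|\leq h$. So Lemma
\ref{lem:one} applies with $\cE_i=\{X_{\Lambda\setminus\{i\}}(I)\geq1\}$, and
\eqref{eq:W} gives
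\begin{equation}\label{eq:M}
\P\{X_\Lambda(I)>m\}\leq\big(C_W|\Lambda|\,|I|\big)^2 .
\end{equation}

\section{Proof of Proposition \ref{pr:dec}}\label{sec:prop}

\subsection{The leading coefficient of a resultant}

For two polynomials in $t$ of degree at most $m$, let $\Res_t$ denote their
$2m\times2m$ Sylvester determinant. We recall three of its properties
\cite[chapter IV, \S8]{Lang}. It is homogeneous of degree $m$ in the
coefficients of each polynomial. It vanishes if they have a common root. If both
are monic of degree $m$, with roots $t_a$ and $t'_b$, it equals
$\prod_{a,b}(t_a-t'_b)$.

Let $P$ be the projection onto the first $m$ coordinates of $\C^n$, and let
$Q=1-P$. For $n\times n$ matrices $S$ and $S'$, define
\[
R(S,S')=\Res_t\big(\det(S+tP),\ \det(S'+tP)\big).
\]
This is a polynomial of degree at most $2mn$ in the entries of $S$ and $S'$,
with coefficients depending only on $m$ and $n$. It vanishes whenever $S+tP$ and
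$S'+tP$ are singular for the same $t$.

\begin{lemma}\label{lem:res}
Let $q=2m(n-m)$, and let $\sigma_a$ and $\sigma'_b$ be the eigenvalues of $PSP$
and $PS'P$ on $\Ran P$. Then
\[
R(S+uQ,S'+uQ)=u^q\prod_{a,b=1}^m(\sigma'_b-\sigma_a)
+\text{terms of lower degree in }u .
\]
\end{lemma}

\begin{proof}
The variable $u$ occurs only in the last $n-m$ diagonal entries of $S+uQ+tP$.
Hence
\[
\det(S+uQ+tP)=u^{n-m}\prod_{a=1}^m(t+\sigma_a)
+\text{terms of lower degree in }u,
\]
and likewise for $S'$. Now use the homogeneity of $\Res_t$ and its value on
monic polynomials.
\end{proof}

\subsection{The key estimate}

Write $I=[E-\epsilon,E+\epsilon]$ and $J=[E'-\epsilon,E'+\epsilon]$. For
$i\in\Lambda$, let
\[
\cE_i=\{\omega:\text{for some $t\in\R$, the spectrum of $H_\Lambda+tP_i$ meets
both $I$ and $J$}\}.
\]
This set is measurable, since it is closed when $t$ is restricted to a compact
interval. It does not depend on $\omega_i$, and it contains the event in
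Proposition \ref{pr:dec}. By Lemma \ref{lem:one}, the proposition follows from
the next bound.

\begin{lemma}\label{lem:key}
Let $N=2m^2(2r+1)^d$ and $\theta=1/(2N+1)$. If $E-E'\notin\cD$, then
$\P(\cE_i)\leq C|\Lambda|\epsilon^\theta$.
\end{lemma}

\begin{proof}
Put $\delta=\epsilon^\theta$, so that $\epsilon=\delta^{2N+1}\leq\delta\leq1$.
Let $B=\{j\in\Lambda:|j-i|\leq r\}$ and $n=m|B|$. Then $q\leq2mn\leq N$. We
identify $\Ran P_B$ unitarily with $\C^n$ in such a way that $P_i=P$.

\smallskip\noindent
1. \emph{Reduction to $B$.} By \eqref{eq:W}, outside an event of probability at
most $8C_W|\Lambda|\delta$, the operator $H_{\Lambda\setminus B}$ has no
eigenvalue within $2\delta$ of $E$ or $E'$. Fix $(\omega_j)_{j\notin B}$ with
this property. It suffices to bound the conditional probability of $\cE_i$ by
$C\delta$.

For $e\in I\cup J$ we have $\|(H_{\Lambda\setminus B}-e)^{-1}\|\leq\delta^{-1}$.
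With $T=P_{\Lambda\setminus B}\cL P_B$, form the Schur complement
\[
S(e)=H_B-e-T^*(H_{\Lambda\setminus B}-e)^{-1}T,
\]
where the last term is absent if $B=\Lambda$. Then $e$ is an eigenvalue of
$H_\Lambda+tP_i$ if and only if $S(e)+tP$ is singular. For
$\omega_B=(\omega_j)_{j\in B}\in[-K,K]^B$ and $e\in I\cup J$,
\begin{equation}\label{eq:S}
\|S(e)\|\leq C\delta^{-1},\qquad\|\partial_eS(e)\|\leq C\delta^{-2}.
\end{equation}

\smallskip\noindent
2. \emph{The resultant is small on $\cE_i$.} Consider the polynomial
$F(\omega_B)=R(S(E),S(E'))$. On $\cE_i$ there are $e\in I$ and $e'\in J$ with
$R(S(e),S(e'))=0$. Since $R$ has degree at most $N$, its gradient is
$O(\delta^{-(N-1)})$ on a ball of radius $C\delta^{-1}$. By \eqref{eq:S} and the
mean value inequality,
\begin{equation}\label{eq:small}
|F(\omega_B)|\leq C\delta^{-(N-1)}\cdot\epsilon\delta^{-2}=C\delta^N
\qquad\text{on }\cE_i .
\end{equation}

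\smallskip\noindent
3. \emph{The resultant is rarely small.} By \eqref{eq:range}, $TP_i=0$.
Therefore $PS(e)P$ has the eigenvalues $\mu_a+\omega_i-e$, whatever the other
variables are. Adding the same number $u$ to all $\omega_j$ with
$j\in B\setminus\{i\}$ replaces $S(e)$ by $S(e)+uQ$. By Lemma \ref{lem:res}, on
each line in this direction,
\[
|F|=\kappa\prod_{k=1}^q|u-u_k|,\qquad
\kappa=\prod_{a,b=1}^m|E-E'-\mu_a+\mu_b|>0,
\]
with roots $u_k\in\C$ that depend on the line.

Suppose that $q\geq1$. Since $\delta^N\leq\delta^q$, the inequality in
\eqref{eq:small} forces $|u-u_k|\leq C\delta$ for some $k$. So it holds on a
subset of length at most $C\delta$ of each line. The vector $\omega_B$ has a
bounded density on $[-K,K]^B$, a cube of dimension at most $(2r+1)^d$. By
Fubini's theorem, the conditional probability of $\cE_i$ is at most $C\delta$.

If $q=0$, then $|F|=\kappa$, and \eqref{eq:small} gives
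$\chi_{\cE_i}\leq C\delta^N/\kappa$. The same conclusion follows.
\end{proof}

\section{Independence of the limit processes: Proof of Theorem
\ref{thm:main}}\label{sec:thm}

\subsection{Reduction to independent boxes}

Let $\ell=\lceil L^{\theta/2}\rceil$. Tile $\Z^d$ by the cubes
$\ell p+\{0,\dots,\ell-1\}^d$, $p\in\Z^d$, and let $\Lambda^p$ be their nonempty
intersections with $\Lambda_L$. Then
\begin{equation}\label{eq:vol}
\sum_p|\Lambda^p|^2\leq C\ell^dL^d .
\end{equation}
The operators $H_{\Lambda^p}$ are independent. We set
\[
\eta_{E,p}(f)=\Tr f\big(L^d(H_{\Lambda^p}-E)\big),\qquad
\zeta_{E,L}=\sum_p\eta_{E,p}.
\]
The next lemma is Minami's argument \cite{Minami}. It is the only place where
localization is used.

\begin{lemma}\label{lem:boxes}
If $E\in\Sigma_{\rm CL}$ and $f$ is an integrable Borel function, then
$\E|\xi_{E,L}(f)-\zeta_{E,L}(f)|\to0$ as $L\to\infty$.
\end{lemma}

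\begin{proof}
1. By \eqref{eq:W}, the expectation is at most $C\|f\|_1$, uniformly in $L$. The
functions $f_z(x)=\im(x-z)^{-1}$, $\im z>0$, span a dense subspace of $L^1(\R)$,
because a bounded function with zero Poisson integral vanishes almost
everywhere. So we may take $f=f_z$. Let $G$ and $\tilde G$ be the resolvents of
$H_L$ and $\tilde H=\bigoplus_pH_{\Lambda^p}$ at $E+L^{-d}z$. Both have norm at
most $CL^d$, and
\begin{equation}\label{eq:diff}
\xi_{E,L}(f_z)-\zeta_{E,L}(f_z)
=L^{-d}\sum_{i\in\Lambda_L}\im\Tr P_i(G-\tilde G).
\end{equation}

\smallskip\noindent
2. Let $\Gamma$ be the set of $j\in\Lambda_L$ within distance $r$ of a tile
other than their own. At most $CL^d\ell^{-1/2}$ indices $i$ satisfy
$\dist(i,\Gamma)\leq\sqrt\ell$. By Lemma \ref{lem:SA}, the nonnegative variables
$\im\Tr P_iG$ and $\im\Tr P_i\tilde G$ have expectation at most $\pi C_W$. Hence
these indices contribute $O(\ell^{-1/2})$ to \eqref{eq:diff} in $L^1(\P)$.

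\smallskip\noindent
3. Let $\dist(i,\Gamma)>\sqrt\ell$. For $j\in\Gamma$, the inequality
$\|P_iGP_j\|\leq\|G\|^{1-s}\|P_iGP_j\|^s$ and \eqref{eq:FM} give, uniformly in
$i$ and $j$,
\begin{equation}\label{eq:decay}
\E\|P_iGP_j\|=O(L^{-k})\qquad\text{for every }k .
\end{equation}
Now $G-\tilde G=G(\tilde H-H_L)\tilde G$, and $P_j(\tilde H-H_L)=0$ unless
$j\in\Gamma$. Thus
$\E|\Tr P_i(G-\tilde G)|\leq CL^d\sum_{j\in\Gamma}\E\|P_iGP_j\|$, which tends to
zero uniformly in $i$.
\end{proof}

\subsection{Factorization of the Laplace functional}

We use three standard facts about point processes \cite[chapter 16]{Kallenberg}.
A family is tight if its counts in each bounded set are tight. Convergence in
distribution is equivalent to convergence of $\E e^{-\xi(f)}$ to the Laplace
functional of the limit, for all continuous $f\geq0$ of compact support.
Finally, it implies convergence in distribution of the counts in any bounded
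interval whose endpoints the limit almost surely does not charge.

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. By \eqref{eq:W}, $\E\,\xi_{E,L}(f)\leq C\|f\|_1$ for $f\geq0$. This proves
tightness. By Fatou's lemma, the bound passes to any limit point for continuous
$f$ of compact support. So limit points have no fixed atoms.

\smallskip\noindent
2. Let $f,g\geq0$ be bounded Borel functions of compact support. Put
$x_p=\eta_{E,p}(f)$, $y_p=\eta_{E',p}(g)$, and $a_p=\E(1-e^{-x_p-y_p})$. By
\eqref{eq:W}, $a_p\leq C|\Lambda^p|L^{-d}$, so $\sum_pa_p^2\to0$ by
\eqref{eq:vol}. Lemma \ref{lem:boxes} and the independence of the boxes give
\[
\E\,e^{-\xi_{E,L}(f)-\xi_{E',L}(g)}=\prod_p(1-a_p)+o(1)
=e^{-\sum_pa_p}+o(1).
\]
Next,
\[
a_p=\E(1-e^{-x_p})+\E(1-e^{-y_p})-\E\big[(1-e^{-x_p})(1-e^{-y_p})\big].
\]
The last expectation is at most $\P\{x_p>0,\ y_p>0\}$. By Proposition
\ref{pr:dec} with $\epsilon=CL^{-d}$, and by \eqref{eq:vol},
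\[
\sum_p\P\{x_p>0,\ y_p>0\}\leq C\ell^dL^dL^{-d(1+\theta)}
=O(L^{-d\theta/2}).
\]
With $\Phi_{E,L}(f)=\sum_p\E(1-e^{-\eta_{E,p}(f)})$, we have shown that
\begin{equation}\label{eq:laplace}
\E\,e^{-\xi_{E,L}(f)-\xi_{E',L}(g)}
=e^{-\Phi_{E,L}(f)}\,e^{-\Phi_{E',L}(g)}+o(1).
\end{equation}
Taking $g=0$, and then $f=0$, identifies the two factors with
$\E e^{-\xi_{E,L}(f)}$ and $\E e^{-\xi_{E',L}(g)}$ up to $o(1)$. Regard the pair
$(\xi_{E,L},\xi_{E',L})$ as a point process on two copies of $\R$. Along a
sequence on which both components converge, its Laplace functional tends to the
product of the two limiting functionals. This proves joint convergence and
independence.

\smallskip\noindent
3. Take $g=0$ and $f=t\chi_I$ with $t\geq0$. Then
\[
\Phi_{E,L}(t\chi_I)=\sum_{k\geq1}(1-e^{-tk})\,\nu_L(k),\qquad
\nu_L(k)=\sum_p\P\{\eta_{E,p}(I)=k\}.
\]
By \eqref{eq:W}, $\nu_L(k)\leq C$. By \eqref{eq:M} and \eqref{eq:vol},
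$\sum_{k>m}\nu_L(k)\leq C(\ell/L)^d\to0$. Pass to a subsequence on which
$\nu_L(k)\to\nu(k)$ for $1\leq k\leq m$. By step 1, $\xi_{E,L}(I)$ converges in
distribution to $\xi_E(I)$, so \eqref{eq:laplace} yields
\[
\E\,e^{-t\xi_E(I)}=\exp\Big(-\sum_{k=1}^m(1-e^{-tk})\,\nu(k)\Big).
\]
This is the Laplace transform of the compound Poisson law with L\'evy measure
$\nu$. The same argument applies to $\xi_{E'}(J)$.
\end{proof}

\begin{remark}\label{rem:loc}
Localization entered only through \eqref{eq:decay}. This bound also follows from
localization in the sense of \cite{GK}, which gives
$\E\|P_ih(H_L)P_j\|\leq C\|h\|_\infty e^{-|i-j|^{1/2}}$ for bounded Borel
functions $h$ supported in a fixed neighborhood of $E$. Indeed, split
$(x-E-L^{-d}z)^{-1}$ with a smooth cutoff. The part near $E$ is bounded by
$CL^d$. The other part has all derivatives bounded uniformly in $L$. On the
spectrum it is therefore within $O(n^{-k})$ of a polynomial of degree $n$, for
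every $k$. The $(i,j)$ block of this polynomial in $H_L$ vanishes if $nr<|i-j|$.
\end{remark}

\begin{remark}
For general $\cL$, the set $\cD$ cannot be replaced by $\{0\}$. In the
matrix-valued setting with $m=2$, take
$\cL=\Delta\otimes1+1\otimes\operatorname{diag}(0,\tau)$. Then
$\cD=\{0,\pm\tau\}$ and $H^\omega=h^\omega\oplus(h^\omega+\tau)$, where
$h^\omega$ is the usual Anderson model. Both $\xi_{E,L}$ and $\xi_{E+\tau,L}$
contain the local process of $h^\omega$ at $E$. If that process has a nonzero
limit, the two limits share a point with positive probability. Independent
processes without fixed atoms cannot do so.
\end{remark}

\section{A product estimate for distant energies}\label{sec:sharp}

For a box of side $\ell=[L^\alpha]$, windows of length $O(L^{-d})$, and
$|E-E'|>4d$, the bound reached at the end of \cite[section 3.4]{HKS} is of order
$(\ell/L)^{2d}$. Theorem \ref{thm:main} does not need this rate, but it too has
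a short proof without localization. We combine Klopp's use of the derivative
$\omega\cdot\nabla$ \cite{Klopp} with the two-parameter averaging of Aizenman
and Warzel \cite{AW}, who treat rank one. Ordered eigenvalues take care of the
degeneracies, and Milnor's bound plays the part that Harnack's theorem has in
\cite{HKS}. Recall that $2\|\Delta\|=4d$.

\begin{pr}\label{pr:sharp}
Let $I,J$ be bounded intervals with $\gamma:=\dist(I,J)-2\|\cL\|>0$. For every
finite $\Lambda\subset\cJ$,
\[
\E\{X_\Lambda(I)X_\Lambda(J)\}\leq
32\,m^4K\|\rho\|_\infty^2\,\gamma^{-1}\,|\Lambda|^2\,|I|\,|J| .
\]
\end{pr}

\begin{proof}
1. The ordered eigenvalues $\lambda_a(\omega)$ of $H_\Lambda$ are Lipschitz on
$\R^\Lambda$, hence differentiable almost everywhere. Adding $t$ to all
variables adds $t$ to $\lambda_a$. By the min-max principle,
$|\lambda_a((1+t)\omega)-(1+t)\lambda_a(\omega)|\leq t\|\cL\|$ for $t>0$. So,
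almost everywhere,
\[
\sum_i\partial_i\lambda_a=1,\qquad
|\omega\cdot\nabla\lambda_a-\lambda_a|\leq\|\cL\|.
\]
Let $W^{ab}_{ij}=\partial_i\lambda_a\,\partial_j\lambda_b
-\partial_j\lambda_a\,\partial_i\lambda_b$. Then
$\sum_{i,j}\omega_iW^{ab}_{ij}=\omega\cdot\nabla(\lambda_a-\lambda_b)$, which
has modulus at least $\gamma$ if $\lambda_a\in I$ and $\lambda_b\in J$. Almost
surely, therefore,
\begin{equation}\label{eq:jac}
\gamma\,X_\Lambda(I)X_\Lambda(J)\leq K\sum_{i\neq j}\ \sum_{a,b}
\chi_I(\lambda_a)\chi_J(\lambda_b)\,|W^{ab}_{ij}| .
\end{equation}

\smallskip\noindent
2. Fix $i\neq j$ and all variables except
$(\omega_i,\omega_j)\in U=(-K,K)^2$. The area formula \cite[section 3.3]{EG}
states that $\int_V|\det D\varphi|=\int\#(V\cap\varphi^{-1}(y))\,dy$ for
Lipschitz $\varphi:\R^2\to\R^2$ and measurable $V$. Hence the integral over $U$
of the inner sum in \eqref{eq:jac}, which is finite, equals
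$\int_{I\times J}n(e,e')\,de\,de'$, where
\[
n(e,e')=\sum_{a,b}\#\{(\omega_i,\omega_j)\in U:\lambda_a=e,\ \lambda_b=e'\}.
\]
In particular, $n(e,e')<\infty$ for almost every $(e,e')$. The points counted
are then isolated common zeros of $\det(H_\Lambda-e)$ and $\det(H_\Lambda-e')$,
which are real polynomials of degree at most $2m$ in $(\omega_i,\omega_j)$. A
subset of $\R^2$ defined by polynomial equations of degree at most $k$ has at
most $k(2k-1)$ connected components \cite[Theorem 2]{Milnor}. So there are at
most $8m^2$ such points.

An eigenvalue of multiplicity greater than $2m$ has an eigenvector annihilated
by $P_i+P_j$, so it lies in the fixed finite set
$\sigma(H_{\Lambda\setminus\{i,j\}})$. For $e$ and $e'$ outside this set, each
point is counted at most $4m^2$ times. Thus $n\leq32m^4$ almost everywhere, and
the claim follows on taking expectations in \eqref{eq:jac}.
\end{proof}

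\end{document}
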